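# Hardness of Adaptive Submodular Maximization under a Matroid Constraint

Claude

*Autonomous unpublished manuscript*

## Abstract

Adaptive submodularity extends diminishing returns to decisions that depend on earlier observations. Under a cardinality constraint, the optimal approximation ratio $1-1/e$ survives this extension. Under a matroid constraint, the adaptive greedy policy guarantees $1/2$, while $1-1/e$ is achievable for deterministic objectives. In this paper, we show that $1-1/e$ cannot be achieved for adaptive submodular objectives. It is NP-hard to approximate the value of the optimal policy within $0.588$, and no polynomial-time policy attains this ratio unless $\mathrm{NP}=\mathrm{RP}$. The result holds for partition matroids and for objectives that are weighted coverage functions in every realization. It holds even if the algorithm can compute conditional marginal benefits exactly and sample from every posterior. The proof combines secret sharing with a coverage construction that we analyze by counting triangles in a graph.

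## 1 Introduction

### 1.1 Deterministic and Adaptive Submodular Maximization

Submodular maximization is a basic model for selecting items whose benefits overlap. In the deterministic version, the value of every set is fixed. In the adaptive version, each selected item reveals a random state, which can guide the remaining selections. We consider both under a matroid constraint.

**Definition 1.1 (Deterministic Submodular Maximization).** Given a matroid on a set $E$ and a monotone submodular function $f:2^E\to\mathbb R_+$, find an independent set $S$ that maximizes $f(S)$.

**Definition 1.2 (Adaptive Submodular Maximization).** A realization $\Phi$, drawn from a known prior, assigns a state to every item of a matroid. A policy selects items one at a time and sees the state of each selected item. The selected set $S$ must remain independent. The goal is to maximize $\mathbf E f(S,\Phi)$, where the conditional expected marginal benefit of each item is nonnegative and never increases as observations accumulate.

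The approximability of the first problem is known. Greedy gives $1-1/e$ under a cardinality constraint (Nemhauser et al., 1978) and $1/2$ under a matroid constraint (Fisher et al., 1978). Continuous greedy raises the latter ratio to $1-1/e$ (Calinescu et al., 2011), as does non-oblivious local search (Filmus and Ward, 2014). Any larger constant is NP-hard (Feige, 1998).

The second problem belongs to the framework of Golovin and Krause (2011a), which covers applications in active learning, sensor placement and viral marketing. They proved that adaptive greedy gives $1-1/e$ under a cardinality constraint. They also proved that it gives $1/2$ under a matroid constraint (Golovin and Krause, 2011b). For stochastic submodular functions of *independent* item values, Asadpour and Nazerzadeh (2016) obtain $1-1/e-\epsilon$ under any matroid constraint.

These results leave open whether $1-1/e$ is achievable under a matroid constraint when states are correlated. Correlation is common in the applications. For example, suppose that we may place one sensor in each region, and that a reading in one region tells us which locations elsewhere have become redundant. To our knowledge, the best previous hardness for adaptive submodular maximization over a matroid is the bound $1-1/e$ inherited from the deterministic problem.

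### 1.2 Our Contribution and Techniques

We answer the question in the negative.

**Theorem 1.3 (Informal Version of Theorem 2.3).** *Adaptive submodular maximization over a partition matroid is NP-hard to approximate within $0.588$.*

For comparison, $1-1/e\approx0.632$. The proof has two steps.

In the first step, we construct a deterministic object that we call a *naming system*. It has $k$ parts. Each part has one special element, and the special elements together have value $1$. Each ordinary element names a set of other parts. We require that naming an unused part never increases a marginal benefit. We also require that an element naming exactly the used parts is worth at least as much as the special element of its part.

**Theorem 1.4 (Informal Version of Theorem 3.5).** *There is a naming system in which choosing one ordinary element per part, each naming only parts chosen before it, yields value at most $0.5879$.*

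The names in such a selection form a graph on the parts. We mix two coverage functions. The first is small unless this graph is dense. The second equals $1/2$ when the graph is complete, and we bound it at all other densities using the triangle count of Goodman (1959). No density makes both functions large.

In the second step, we hide the special elements behind random keys.

**Theorem 1.5 (Informal Version of Theorem 4.1).** *A naming system of value $\alpha$ makes adaptive submodular maximization over a partition matroid NP-hard to approximate within any constant larger than $\alpha$.*

An item is a vector of guesses for the keys, and it names a part when the corresponding guess is correct. A policy that selects a satisfying assignment of a given formula learns all keys and can obtain the special elements. Otherwise, it learns how to obtain a special element only after it has used up that part.

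The difficulty is to preserve adaptive submodularity, which forbids any observation from making an item more attractive. In our instances, learning all keys increases no marginal benefit. It only identifies items whose benefits will not decay later.

Observations that point to other items appear in several earlier lower bounds. Golovin and Krause (2011a) use them for objectives that are not adaptive submodular. Esfandiari et al. (2021) and Ghuge et al. (2021) use them against policies with few rounds of adaptivity. We distribute keys with the secret sharing scheme of Ito et al. (1987). Our first coverage function has the product form familiar from Feige (1998), and we use the standard device of a small concave term in the cardinality to absorb errors. The proofs are self-contained apart from the NP-hardness of 3-SAT.

### 1.3 Consequences of our Result

**Adaptive Versions of Continuous Greedy.** One might try to recover $1-1/e$ by simulating future observations and running continuous greedy or local search on the simulations. Our instances admit exact posterior sampling in polynomial time. Thus no polynomial-time method of this kind achieves $0.588$ unless $\mathrm{NP}=\mathrm{RP}$.

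**Stochastic Coverage with Correlations.** In our instances, each item covers a random subset of a weighted universe. Selecting it reveals this subset and some side information. The objective is monotone and submodular in every realization, so adding pointwise submodularity to the assumptions does not restore $1-1/e$.

**Cardinality and Matroid Constraints.** The two constraints have the same optimal ratio for deterministic monotone submodular functions. For adaptive submodular functions their optimal ratios differ, unless $\mathrm{NP}=\mathrm{RP}$.

### 1.4 Organization of the Paper

Section 2 gives the model and the main theorem. Section 3 defines naming systems and constructs one of value at most $0.5879$. Section 4 gives the reduction and discusses what remains open. Deferred proofs are in Appendices A and B.

## 2 Adaptive Submodular Maximization over a Matroid

### 2.1 Realizations and Marginal Benefits

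For a set function $g$, write $g(v\mid T)=g(T\cup\{v\})-g(T)$. In a *weighted coverage function*, each element covers a subset of a finite universe with nonnegative weights, and $g(T)$ is the total weight covered by $T$. Such functions are monotone and submodular.

A *partial realization* $\psi$ specifies the states of a set $\mathrm{dom}(\psi)\subseteq E$. We write $\Phi\sim\psi$ if $\Phi$ agrees with $\psi$, and $\psi\subseteq\psi'$ if $\psi'$ extends $\psi$. All partial realizations below have positive probability.

**Definition 2.1 (Adaptive Submodularity; Golovin and Krause, 2011a).** Let
$$
\Delta(e\mid\psi)=\mathbf E\big[f(\mathrm{dom}(\psi)\cup\{e\},\Phi)-f(\mathrm{dom}(\psi),\Phi)\ \big|\ \Phi\sim\psi\big].
$$
The function $f$ is *adaptive monotone* if $\Delta(e\mid\psi)\ge0$ for all $e$ and $\psi$. It is *adaptive submodular* if $\Delta(e\mid\psi')\le\Delta(e\mid\psi)$ for all $e$ and all $\psi\subseteq\psi'$.

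These conditions apply to all partial realizations, including those whose domains violate the matroid constraint.

### 2.2 Problem Formulation

We only need partition matroids in which at most one item may be selected from each part. For an instance $I$, let $\mathrm{OPT}(I)$ be the largest expected value of a policy that always satisfies this constraint.

**Definition 2.2 (Approximation Algorithm).** An algorithm receives a description of the instance and acts as a policy, possibly using private randomness. It may evaluate $f$, compute any $\Delta(e\mid\psi)$, and draw independent samples from the prior conditioned on any $\psi$. It is a *$\beta$-approximation* if its expected value is at least $\beta\,\mathrm{OPT}(I)$ on every adaptive monotone, adaptive submodular instance.

**Theorem 2.3.** *There is a polynomial-time map from 3-CNF formulas $F$ to descriptions of partition matroid instances $I_F$ with the following properties.*

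1. *The objective is adaptive monotone and adaptive submodular. It is a weighted coverage function in every realization.*
2. *All operations in Definition 2.2 can be performed exactly in polynomial time.*
3. *If $F$ is satisfiable, then $\mathrm{OPT}(I_F)\ge1$. Otherwise, $\mathrm{OPT}(I_F)\le0.58792$.*

*Moreover, there is no polynomial-time $0.588$-approximation algorithm unless $\mathrm{NP}=\mathrm{RP}$.*

## 3 Naming Systems and a Gap below $1-1/e$

### 3.1 Naming Systems

Fix $k\ge3$ and let
$$
V=\{(j,A): j\in[k],\ A\subseteq[k]\setminus\{j\}\}\ \cup\ \{o_1,\dots,o_k\}.
$$
The elements $(j,A)$ and $o_j$ *belong to part $j$*. The element $(j,A)$ *names* the parts in $A$, and $o_j$ is *special*.

For $T\subseteq V$, let $B(T)$ be the set of parts to which some element of $T$ belongs. We say that $T$ *mentions* $j$ if $j\in B(T)$ or some element of $T$ names $j$.

**Definition 3.1 (Regular Set).** A set $T\subseteq V$ is *regular* if it has no special element, has at most one element of each part, and has no two elements that name each other's parts.

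**Definition 3.2 (Naming System).** A *naming system* is a weighted coverage function $g$ on $V$ with rational weights of total weight $1$ and with $g(\{o_1,\dots,o_k\})=1$. We require that, for every regular $T$ and every $j$ not mentioned by $T$,
$$
g((j,A)\mid T)\le g((j,A\cap B(T))\mid T)\quad\text{for all }A\subseteq[k]\setminus\{j\},\tag{N1}
$$
$$
g(o_j\mid T)\le g((j,B(T))\mid T).\tag{N2}
$$
The *value* of the system is the maximum of $g(T)$ over regular sets $T$.

A rational convex combination of naming systems is a naming system.

Call a regular set *full* if it has an element of every part. Adding $(j,\emptyset)$ for each missing part preserves regularity, so the value is attained by a full set. A full regular set $T$ defines a graph on $[k]$, in which $\{a,b\}$ is an edge if the element of one of these parts names the other. The *density* of $T$ is the number of edges divided by $\binom k2$.

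### 3.2 A System that Penalizes Sparse Graphs

Give each pair $\{a,b\}\subseteq[k]$ two *slots*, $(\{a,b\},1)$ and $(\{a,b\},2)$. For every $d\ne j$, the element $(j,A)$ occupies $(\{j,d\},2)$ if $d\in A$ and $(\{j,d\},1)$ otherwise. Special elements occupy no slots.

Let $s(T)$ be the number of distinct slots occupied by $T$, and let $z(T)$ be its number of special elements. Define
$$
g_{\rm pair}(T)=1-\Big(1-\frac{z(T)}k\Big)\rho^{s(T)},\qquad \rho=1-\frac1{(k-1)^2}.
$$

**Lemma 3.3.** *The function $g_{\rm pair}$ is a naming system. Every full regular set $T$ of density $p$ satisfies*
$$
g_{\rm pair}(T)=1-\rho^{(1+p)\binom k2}.
$$

*Proof.* Draw a uniform part $c$, and independently mark each slot with probability $1-\rho$. Then $g_{\rm pair}(T)$ is the probability that $o_c\in T$ or $T$ occupies a marked slot. This is a coverage function of total weight $1$, and the special elements cover everything.

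Let $T$ be regular and not mention $j$, and write $B=B(T)$. Among the slots of pairs containing $j$, the set $T$ occupies exactly the slots $(\{j,d\},1)$ with $d\in B$. Hence $(j,A)$ occupies $k-1-|B\setminus A|$ new slots. This number is unchanged if $A$ is replaced by $A\cap B$, which proves (N1).

Since $\rho^{k-1}\le e^{-1/(k-1)}\le1-1/k$, we also have
$$
g_{\rm pair}((j,B)\mid T)=\rho^{s(T)}(1-\rho^{k-1})\ge\frac{\rho^{s(T)}}k=g_{\rm pair}(o_j\mid T).
$$
This proves (N2).

Finally, a full regular set occupies both slots of each edge and one slot of each non-edge. Thus $s(T)=(1+p)\binom k2$. ∎

For large $k$, the value of this system tends to $1-1/e$, and it is attained only at density $1$.

### 3.3 A System that Penalizes Dense Graphs

For every three-element set $\tau\subseteq[k]$, create six points: $x_1^\tau$ and $x_2^\tau$ for each $x\in\tau$. Every point has weight $1/(6\binom k3)$.

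An element of part $j$ covers points only in triples containing $j$. In the triple $\tau=\{j,a,b\}$, it covers the following points, with the superscript omitted.

| Element | Points covered |
|---|---|
| $(j,A)$ naming neither $a$ nor $b$ | $a_1,\ b_1$ |
| $(j,A)$ naming $a$ but not $b$ | $b_2$ |
| $(j,A)$ naming $b$ but not $a$ | $a_2$ |
| $(j,A)$ naming both $a$ and $b$ | $j_2$ |
| $o_j$ | $j_1,\ j_2$ |

Let $g_{\rm tri}$ be the resulting coverage function.

**Lemma 3.4.** *The function $g_{\rm tri}$ is a naming system. Every full regular set $T$ of density $p$ satisfies*
$$
g_{\rm tri}(T)\le\frac12+\frac{k-1}{k-2}\cdot\frac{p(1-p)}2.
$$

The proof is in Appendix A.1. Conditions (N1) and (N2) hold separately in each triple. For the bound, $T$ covers three points of a triple that spans zero or three edges, and at most four points of any other triple. Goodman's count then limits the number of triples of the second kind.

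### 3.4 Combining the Two Systems

**Theorem 3.5.** *For all sufficiently large $k$, the naming system $g=\frac47g_{\rm pair}+\frac37g_{\rm tri}$ has value at most $0.5879$.*

*Proof.* We have $\rho^{\binom k2}\to e^{-1/2}$ as $k\to\infty$. By Lemmas 3.3 and 3.4, a full regular set of density $p$ therefore has value at most $h(p)+o(1)$, uniformly in $p\in[0,1]$, where
$$
7h(p)=4\big(1-e^{-(1+p)/2}\big)+\tfrac32\,(1+p-p^2).
$$
The tangent to $e^{-x}$ at $x=8/9$, together with $e^{-8/9}>0.4111$, gives
$$
1-e^{-(1+p)/2}\le1-0.4111\Big(\frac{25}{18}-\frac p2\Big)\le0.42903+0.20555\,p.
$$
Consequently,
$$
7h(p)\le3.21612+2.3222\,p-1.5\,p^2\le3.21612+\frac{2.3222^2}{6}<4.115.
$$
Thus $h(p)<0.58786$ for all $p$, and the theorem follows. ∎

## 4 From Naming Systems to Hardness of Approximation

In this section, the naming system $g$ and a rational $\epsilon\in(0,1)$ are fixed. In particular, $k$ and $|V|$ are constants.

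**Theorem 4.1.** *Suppose that $g$ has value $\alpha$. There is a polynomial-time map $F\mapsto I_F$ that satisfies properties 1 and 2 of Theorem 2.3, with $\mathrm{OPT}(I_F)\ge1$ if $F$ is satisfiable and $\mathrm{OPT}(I_F)\le\alpha+2\epsilon$ otherwise.*

### 4.1 The Construction

Let $F$ have $n$ variables and $m\ge1$ clauses, and let $\Lambda$ be its set of $2n$ literals. A set *hits* $F$ if it contains a literal of every clause.

We distinguish *items*, which a policy selects, from *elements*, which determine the value. Each item resolves to an element in a way that depends on the realization.

**Elements.** Let $U=V\cup\Lambda$ and $N=|U|$. For $W\subseteq U$, define
$$
\hat g(W)=g(W\cap V)+\epsilon\Big(1-\big(1-|W|/N\big)^2\Big).
$$
The second term is $\epsilon$ times the probability that $W$ contains at least one of two independent uniform elements of $U$. Hence $\hat g$ is a weighted coverage function. For $v\in V\setminus W$,
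$$
\hat g(v\mid W)=g(v\mid W\cap V)+\sigma(|W|),\qquad \sigma(t)=\frac{\epsilon(2N-2t-1)}{N^2}.\tag{1}
$$

**Keys.** Let $M$ be the least power of two that is at least $k^2N^2/\epsilon$. For each $(j,c)\in[k]^2$, draw an independent uniform key $K_{j,c}\in\mathbb Z_M$. The keys $K_{j,1},\dots,K_{j,k}$ form *row $j$*.

A set $T\subseteq V$ *releases* the key $K_{j,c}$ if at least one of the following holds:

- $T$ is not regular;
- $T$ mentions $j$;
- $c\in B(T)$.

Every superset of a releasing set is releasing, and the empty set releases no key.

**Shares.** Split each key $K_\kappa$ in two ways.

1. Create a share $x_{\kappa,T}$ for every $T\subseteq V$ that does not release the key. This share is *held* by the elements of $V\setminus T$.
2. Create a share $y_{\kappa,C}$ for every clause $C$. This share is held by the literals of $C$.

In each splitting, the shares are uniform in $\mathbb Z_M$ subject to summing to $K_\kappa$. Given the keys, all splittings are independent.

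**Items.** The matroid has a part $\{u,\neg u\}$ for each variable $u$. A literal item resolves to the same literal in $\Lambda$.

The matroid also has parts $E_j=\{j\}\times\mathbb Z_M^k$ for $j\in[k]$. For $e=(j,\gamma)\in E_j$, let $R(e)=\{c:\gamma_c=K_{j,c}\}$ be its set of correct guesses. This item resolves to
$$
r(e)=\begin{cases}o_j&\text{if }R(e)=[k],\\ (j,R(e)\setminus\{j\})&\text{otherwise.}\end{cases}
$$

**States and objective.** The state of an item $e$ consists of $r(e)$ and all shares held by $r(e)$. The objective is
$$
f(S,\Phi)=\hat g(\{r(e):e\in S\}).
$$
This is a weighted coverage function in every realization. In particular, it is adaptive monotone.

### 4.2 Adaptive Submodularity

For a partial realization $\psi$, let $W_\psi$ be the set of elements to which its items resolve. We say that $W\subseteq U$ *knows* a key if $W\cap V$ releases it or $W$ hits $F$. The next lemma describes every posterior and is proved in Appendix B.1.

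**Lemma 4.2.** *The event $\Phi\sim\psi$ is exactly the event that the shares held by $W_\psi$ take their observed values. Conditioned on this event, every key known to $W_\psi$ is a sum of observed shares, and the remaining keys are independent and uniform.*

**Lemma 4.3.** *The function $f$ is adaptive submodular.*

*Proof.* Fix an item $e$ and $\psi\subseteq\psi'$. Write $W=W_\psi$ and $W'=W_{\psi'}$, so that $W\subseteq W'$. We have
$$
\Delta(e\mid\psi)=\mathbf E[\hat g(r(e)\mid W)\mid\Phi\sim\psi],
$$
and similarly for $\psi'$.

If $\psi$ determines $r(e)$, the claim follows from submodularity of $\hat g$. If $W=W'$, the two conditioning events coincide by Lemma 4.2, and the two marginal benefits are equal.

In the remaining case, $|W'|\ge|W|+1$, the item is $e=(j,\gamma)$, and some key of row $j$ is unknown to $W$. Therefore $W$ does not hit $F$, and $T=W\cap V$ is regular and does not mention $j$. Write $B=B(T)$. The known keys of row $j$ are exactly the keys $K_{j,c}$ with $c\in B$. Thus $\psi$ determines
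$$
A_0=R(e)\cap B\qquad\text{and}\qquad q=g((j,A_0)\mid T)\le1.
$$

We first bound $\Delta(e\mid\psi)$ from below. With conditional probability at least $1-k/M$, all guesses outside $B$ are wrong. Since $j\notin B$, the item then resolves to $(j,A_0)$. In every case $r(e)\notin W$, because $W$ has no element of part $j$. By (1),
$$
\Delta(e\mid\psi)\ge q-\frac kM+\sigma(|W|).\tag{2}
$$

Next, consider any realization consistent with $\psi$. Either $r(e)=(j,A)$ with $A\cap B=A_0$, or $r(e)=o_j$ and $A_0=B$. Condition (N1) in the first case and (N2) in the second give $g(r(e)\mid T)\le q$. We claim that
$$
\hat g(r(e)\mid W')\le q+\sigma(|W|+1).
$$
If $r(e)\notin W'$, this follows from (1), since $g$ is submodular and $\sigma$ is decreasing. If $r(e)\in W'$, the left side is zero. The right side is positive, because $W$ omits all elements of part $j$ and so $|W|\le N-2$.

Taking expectations conditioned on $\psi'$ gives
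$$
\Delta(e\mid\psi')\le q+\sigma(|W|)-\frac{2\epsilon}{N^2}.\tag{3}
$$
Since $k/M\le\epsilon/N^2$, inequalities (2) and (3) prove the lemma. ∎

### 4.3 The Value of a Policy

**Lemma 4.4.** *If $F$ is satisfiable, then $\mathrm{OPT}(I_F)\ge1$.*

*Proof.* Select the literals of a satisfying assignment. Their states contain all shares $y_{\kappa,C}$ and hence determine all keys. For each $j$, select the item of $E_j$ whose guesses equal row $j$. These items resolve to $o_1,\dots,o_k$. ∎

**Lemma 4.5.** *If the literals selected by a feasible policy hit $F$ with probability $\eta$, then its expected value is at most $\alpha+2\epsilon+\eta$.*

*Proof.* By conditioning on its private randomness, we may assume that the policy is deterministic. Call a history $\psi$ *clean* if $T=W_\psi\cap V$ is regular and mentions only parts in $B(T)$. The empty history is clean, and selecting a literal keeps a history clean.

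Suppose that the history is clean, its literals do not hit $F$, and the policy selects an item of $E_j$. Feasibility gives $j\notin B(T)$, so $T$ does not mention $j$. By Lemma 4.2, the keys $K_{j,c}$ with $c\notin B(T)$ are uniform. Hence, with probability at least $1-k/M$, the item resolves to $(j,A)$ for some $A\subseteq B(T)$. No earlier element names $j$, so the new history is clean.

There are at most $k$ such selections. Thus the final history is clean except with probability at most $\eta+k^2/M\le\eta+\epsilon$. A clean history has value at most $\alpha+\epsilon$, and every history has value at most $1+\epsilon$. The bound follows. ∎

Lemmas 4.3–4.5, together with the running-time analysis in Appendix B.2, prove Theorem 4.1. Indeed, feasible sets contain no complementary literals, so $\eta=0$ when $F$ is unsatisfiable.

*Proof of Theorem 2.3.* Apply Theorem 4.1 to the system of Theorem 3.5 with $\epsilon=10^{-5}$. This gives properties 1–3.

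Now suppose that a polynomial-time $0.588$-approximation algorithm exists. Sample a realization of $I_F$, simulate the algorithm, and accept if its selected literals hit $F$. An unsatisfiable formula is never accepted. For a satisfiable formula, Lemmas 4.4 and 4.5 show that the acceptance probability is at least $0.588-0.58792=8\cdot10^{-5}$. A constant number of repetitions puts 3-SAT in RP. ∎

### 4.4 A Discussion on the Constraint and the Prior

The construction uses the partition constraint in an essential way. The first item selected from $E_j$ reveals all of row $j$, so a second item from that part could be chosen to resolve to $o_j$. A cardinality constraint would allow this second selection, but the partition matroid forbids it.

Our theorem rules out $1-1/e$, but it does not determine the optimal ratio. Assuming $\mathrm{NP}\ne\mathrm{RP}$, that ratio lies between $1/2$ and $0.588$. Also, our prior is described succinctly and has exponentially large support. The reduction does not address priors given as an explicit list of scenarios.

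## A Missing Proof in Section 3

### A.1 Proof of Lemma 3.4

The special elements cover all points, so $g_{\rm tri}(\{o_1,\dots,o_k\})=1$.

**Conditions (N1) and (N2).** Let $T$ be regular and not mention $j$, and write $B=B(T)$. Fix a triple $\{j,a,b\}$. The *gain* of an element is the number of points of this triple that it covers and $T$ does not. It suffices to prove both conditions for gains.

An element of $T$ in part $a$ does not name $j$. It therefore covers $j_1,b_1$ if it does not name $b$, and it covers $j_2$ if it does. The symmetric statement holds for part $b$.

*Case 1: neither $a$ nor $b$ is in $B$.* No point of the triple is covered. The elements $(j,A\cap B)$ and $(j,B)$ both gain two points, and no element gains more.

*Case 2: exactly one of them, say $a$, is in $B$.* The points $a_1$ and $b_2$ are uncovered. The element $(j,A\cap B)$ covers one of them, so it gains at least one point. If $b\notin A$, then $(j,A)$ and $(j,A\cap B)$ cover the same points of the triple. If $b\in A$, then $(j,A)$ covers only one point. This proves (N1).

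For (N2), the element $(j,B)$ gains $b_2$. The set $T$ covers one of $j_1,j_2$, so $o_j$ also gains one point.

*Case 3: both are in $B$.* The elements $(j,A)$ and $(j,A\cap B)$ cover the same points of the triple, so (N1) holds. By regularity, at least one of the elements of $T$ in parts $a$ and $b$ does not name the other part. That element covers $j_1$. Thus $o_j$ can gain only $j_2$, which $(j,B)$ also covers. This proves (N2).

**The value of a full regular set.** Fix a triple $\{x,y,w\}$, and write $x\to y$ if the element of part $x$ names $y$. Regularity excludes opposite arcs. Within the triple, a vertex of outdegree zero covers two points with subscript $1$. Every other vertex covers one point with subscript $2$.

At most four points are covered. If at least two vertices have positive outdegree, the count is at most $2+1+1$. Otherwise, at most one point with subscript $2$ is covered, and there are only three points with subscript $1$.

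If the triple spans zero or three edges, at most three points are covered:

- With no edges, only points with subscript $1$ are covered.
- In a directed cycle, each vertex covers one point.
- In the transitive orientation $x\to y$, $x\to w$, $y\to w$, both $x$ and $y$ cover $x_2$, while $w$ covers $x_1,y_1$.

Let $t$ be the number of triples spanning one or two edges, and let $d_x$ be the degree of $x$ in the graph of $T$. Such a triple has exactly two vertices incident with one edge and one non-edge of the triple. The other triples have no such vertex. Since the average degree is $p(k-1)$, concavity gives
$$
t=\frac12\sum_{x\in[k]}d_x(k-1-d_x)\le\frac k2(k-1)^2p(1-p).
$$
Therefore
$$
g_{\rm tri}(T)\le\frac{3\binom k3+t}{6\binom k3}\le\frac12+\frac{k-1}{k-2}\cdot\frac{p(1-p)}2.\qquad∎
$$

## B Missing Proofs in Section 4

### B.1 Proof of Lemma 4.2

First fix a set $W\subseteq U$ and a key $K_\kappa$, and let $T=W\cap V$.

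Suppose that $W$ knows the key. If $W$ hits $F$, it holds every $y_{\kappa,C}$. If $T$ releases the key, then $T$ is not contained in any non-releasing set $T'$, so it holds every $x_{\kappa,T'}$. In either case, the key is a sum of shares held by $W$.

Suppose that $W$ does not know the key. Then it does not hold $x_{\kappa,T}$, and it does not hold $y_{\kappa,C}$ for some clause $C$. Given any value of $K_\kappa$, all shares of this key other than these two are independent and uniform. Hence the shares held by $W$ are independent of $K_\kappa$.

The blocks consisting of one key and its shares are mutually independent. Thus, conditioned on the shares held by a fixed set $W$, the unknown keys are independent and uniform.

It remains to identify the event $\Phi\sim\psi$. It clearly implies that the shares held by $W_\psi$ have their observed values. Conversely, suppose that these shares have those values.

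For each $e\in\mathrm{dom}(\psi)\cap E_j$, the set $W_\psi$ contains an element of part $j$. It therefore mentions $j$ and knows all of row $j$. The observed shares fix this row, and so they force $r(e)$ to be the element recorded in $\psi$. Literal items resolve deterministically. The rest of each state consists of shares held by $W_\psi$. Hence $\Phi\sim\psi$. ∎

### B.2 Running Time of the Reduction

Since $k$, $|V|$ and $\epsilon$ are constants, we have $N=O(n)$ and $M=O(n^2)$. The number of items is $2n+kM^k$, which is polynomial in $n$. There are $k^2$ keys and $O(m)$ shares, so every state has polynomial length. The function $g$ is a fixed table of rational numbers, so $f$ can be evaluated exactly in polynomial time.

Given $\psi$, we can identify the known keys and compute them by adding shares. By Lemma 4.2, the guesses of an item $e\in E_j$ for the unknown keys are correct independently, each with probability $1/M$. Thus $R(e)$ has an explicit distribution on at most $2^k$ outcomes. Summing over them gives $\Delta(e\mid\psi)$ exactly. For a literal item, $\Delta(e\mid\psi)=\hat g(e\mid W_\psi)$.

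To sample from the posterior, first draw the unknown keys uniformly. In each splitting, then draw the unobserved shares uniformly subject to the required sum. Finally, compute the state of every item. Since $M$ is a power of two, this is an exact polynomial-time sampler. ∎
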